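# A short proof of Stahl's theorem on best rational approximation of $x^\alpha$ on $[0,1]$

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short, self-contained proof is given of Stahl's asymptotic formula for the error of best uniform rational approximation of $x^\alpha$ on $[0,1]$. The proof also yields a remainder term: for every $\alpha>0$,
$$E_{nn}(x^\alpha,[0,1])=4^{1+\alpha}|\sin\pi\alpha|\,e^{-2\pi\sqrt{\alpha n}}\bigl(1+O(n^{-1/6})\bigr).$$

## 1. Introduction

Write $\Pi_n$ for the real polynomials of degree at most $n$, and $\mathcal R_{mn}$ for the quotients $p/q$ with $p\in\Pi_m$ and $0\not\equiv q\in\Pi_n$. For $\alpha>0$ we study the *minimal error*
$$E_{mn}=E_{mn}(x^\alpha,[0,1]):=\inf_{r\in\mathcal R_{mn}}\ \sup_{0\le x\le1}|x^\alpha-r(x)|.\tag{1.1}$$
Through the well-known identity
$$E_{2m,2n}(|x|^{2\alpha},[-1,1])=E_{mn}(x^\alpha,[0,1])\tag{1.2}$$
it also governs the approximation of powers of $|x|$.

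Newman [Ne] discovered in 1964 that for $\alpha=1/2$ the error $E_{nn}$ decays exponentially in $\sqrt n$. The exact exponent for general $\alpha\notin\mathbb N$ is due to Ganelius [Ga] and Vjacheslavov [Vj]. They obtained
$$c_1(\alpha)\le e^{2\pi\sqrt{\alpha n}}E_{nn}\le c_2(\alpha)\tag{1.3}$$
with positive constants, the upper bound in this form being restricted to rational $\alpha$. Numerical work in [VRC] and [VC] suggested the formula
$$\lim_{n\to\infty}e^{2\pi\sqrt{\alpha n}}E_{nn}=4^{1+\alpha}|\sin\pi\alpha|.\tag{1.4}$$
Stahl proved it for $\alpha=1/2$ in [St1] (see also [LGM, Ch. 8]). He announced the general case in [St2] and published the proof in the 66-page paper [St3]. We know of no other proof for general $\alpha$.

Stahl analyzes the best approximant itself. Its error function passes through several nonlinear transformations and is then compared with the solution of a free boundary problem for Green potentials, which is estimated by elliptic integrals. In the present note none of these steps is needed. We interpolate at explicit points and show that the error nearly equioscillates. This one construction gives both the upper and the lower bound.

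Several ingredients come from earlier work.

- Rational interpolation of Markov functions by means of orthogonal polynomials goes back to Gonchar and López [GoLa]. It was combined with weighted estimates of Blaschke products to obtain orders of approximation in [An] and [Pe].
- The extremal formula (3.4) below appears in Beckermann, Bisch, and Luce [BBL, proof of Theorem 2.1], where it is used to bound the relative error by a Blaschke product. This is the work closest to our Lemma 1.
- Lemma 1 is a uniform version, for one particular weight, of Szegő asymptotics for varying measures (cf. [Lo, St4]). The symmetrization in its proof is the classical device of Bernstein and Szegő [Sz, §2.6].
- Placing zeros at the quantiles of a density is a standard method of discretizing potentials, and the resulting cosine factor in Lemma 3 is familiar for polynomials (cf. [To, Ra]).

No result on rational approximation from these sources is assumed in the proof. What makes it short is a projection argument that evaluates (3.4), together with a density of nodes whose potential is elementary.

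## 2. The result

**Theorem 1.** *For every $\alpha>0$,*
$$E_{nn}(x^\alpha,[0,1])=4^{1+\alpha}|\sin\pi\alpha|\,e^{-2\pi\sqrt{\alpha n}}\bigl(1+O(n^{-1/6})\bigr)\quad\text{as }n\to\infty.\tag{2.1}$$
*In particular, (1.4) holds.*

*Remarks.* (1) By (1.2) and the monotonicity of the error in $n$, Theorem 1 contains the formula
$$E_{nn}(|x|,[-1,1])=8e^{-\pi\sqrt n}\bigl(1+O(n^{-1/6})\bigr).\tag{2.2}$$

(2) The constant arises as the product $2|\sin\pi\alpha|\cdot4^\alpha\cdot2$. The three factors come from Lemmas 1, 2, and 3, respectively.

(3) The remainder term is a byproduct that we have not seen in the literature. The exponent $1/6$ is not claimed to be sharp.

## 3. Proof of Theorem 1

If $\alpha$ is an integer, both sides of (2.1) vanish for $n\ge\alpha$. We therefore assume
$$\alpha=k-\gamma,\qquad k\in\{1,2,\dots\},\quad 0<\gamma<1,$$
so that $\sin\pi\gamma=|\sin\pi\alpha|$. All implied constants, and all thresholds meant by "large", depend only on $\alpha$.

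We first determine the error of interpolation to $x^{-\gamma}$ at arbitrary nodes. Given $a_1,\dots,a_{2n}>0$, put
$$h(z):=\prod_{j=1}^{2n}(a_j+z),\qquad b(z):=\frac{h(-z)}{h(z)},\qquad\omega(x):=\prod_{j=1}^{2n}(a_j^2-x).\tag{3.1}$$

**Lemma 1.** *There is a rational function*
$$r(x)=\sum_{i=1}^n\frac{c_i}{x+t_i},\qquad c_i,t_i>0,\tag{3.2}$$
*that agrees with $x^{-\gamma}$ at the points $a_j^2$ and has the following property. If $u>0$, $L$ is large, and at least $L$ of the $a_j$ lie in $[u/e,u]$, then at $x=u^2$*
$$x^{-\gamma}-r(x)=2\sin(\pi\gamma)\,x^{-\gamma}\,b(u)\bigl(1+O(1/L)\bigr).\tag{3.3}$$

*Proof. (a) The error as a minimum.* We have
$$x^{-\gamma}=\int_0^\infty\frac{d\mu(t)}{x+t},\qquad d\mu(t):=\frac{\sin\pi\gamma}{\pi}\,t^{-\gamma}dt.$$
The positive measure $d\mu(t)/\omega(-t)$ on $(0,\infty)$ has finite moments of orders $0,\dots,2n-1$. Hence it has an $n$-point Gauss quadrature formula (the usual construction [Sz, §3.4] needs no higher moments). That is, there are $t_i,c_i>0$ with
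$$\int_0^\infty\frac{P(t)}{\omega(-t)}\,d\mu(t)=\sum_{i=1}^nc_i\frac{P(t_i)}{\omega(-t_i)}\qquad\text{for all }P\in\Pi_{2n-1}.$$
Define $r$ by (3.2). Fix $x>0$, let $p\in\Pi_n$ satisfy $p(x)=1$, and apply the formula to the polynomial $P(t)=\bigl(\omega(-t)-\omega(x)p(-t)^2\bigr)/(x+t)$. This gives
$$x^{-\gamma}-r(x)=\omega(x)\left[\int_0^\infty\frac{p(-t)^2\,d\mu(t)}{\omega(-t)(x+t)}-\sum_{i=1}^n\frac{c_i\,p(-t_i)^2}{\omega(-t_i)(x+t_i)}\right].$$
The sum is nonnegative, and it vanishes when $p$ has the zeros $-t_i$. Therefore
$$x^{-\gamma}-r(x)=\omega(x)\min_{p\in\Pi_n,\ p(x)=1}\int_0^\infty\frac{p(-t)^2}{\omega(-t)}\,\frac{d\mu(t)}{x+t}.\tag{3.4}$$
In particular, $r$ interpolates at the $a_j^2$. Substituting $t\mapsto xt$ in (3.4) shows that $1-x^\gamma r(x)$, like $b(u)$, depends only on the ratios $a_j/u$. So we may assume $x=u=1$.

*(b) The minimum as a projection.* Put $\kappa:=\gamma-\frac12$, so that $|\kappa|<\frac12$. Let $\mathcal H$ be the real Hilbert space of functions on the imaginary axis that satisfy $g(-z)=\overline{g(z)}$ and have finite norm for the inner product
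$$\langle f,g\rangle:=\frac1\pi\int_{-\infty}^\infty f(iy)\,\overline{g(iy)}\,\frac{|y|^{-2\kappa}}{1+y^2}\,dy.$$
It contains the subspaces
$$W:=\{P/h:P\in\Pi_{2n}\},\qquad V:=\{p(z^2)/h(z):p\in\Pi_n\}.$$
In (3.4) set $t=y^2$ and $g(z)=h(1)p(z^2)/h(z)$. Since $\omega(-y^2)=|h(iy)|^2$ and $\omega(1)=b(1)h(1)^2$, we obtain
$$1-r(1)=\sin(\pi\gamma)\,b(1)\,M,\qquad M:=\min\{\|g\|^2:g\in V,\ g(1)=1\}.\tag{3.5}$$
We must show that $1/M=\frac12+O(1/L)$.

On the imaginary axis $|b|=1$ and $b(z)b(-z)=1$. Thus $(Jg)(z):=b(z)g(-z)$ is an isometric involution of $\mathcal H$, and $Q:=\frac12(I+J)$ is an orthogonal projection. Since $J$ sends $P(z)/h(z)$ to $P(-z)/h(z)$, we have $QW=V$.

Let $G(z):=z^\kappa$ (principal branch), so that $\|G\|=1$. Each $g\in V$ is analytic and bounded in the right half-plane, and the residue theorem gives
$$\langle g,QG\rangle=\langle g,G\rangle=\frac1{\pi i}\int_{-i\infty}^{i\infty}\frac{g(z)z^{-\kappa}}{1-z^2}\,dz=g(1).$$
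Hence $1/M$ is the squared norm of the orthogonal projection of $QG$ onto $V$:
$$\frac1M=\|QG\|^2-\operatorname{dist}(QG,V)^2=\frac12+\frac12\langle JG,G\rangle-\operatorname{dist}(QG,V)^2.$$
As $\operatorname{dist}(QG,V)\le\operatorname{dist}(G,W)$, it remains to prove
$$\langle JG,G\rangle=O(1/L)\qquad\text{and}\qquad\operatorname{dist}(G,W)=O(L^{-1/2}).\tag{3.6}$$

*(c) The two estimates.* Let $|\arg z|\le\pi/4$. Every factor of $b(z)$ has modulus at most $1$, and for $a\in[1/e,1]$,
$$\left|\frac{a-z}{a+z}\right|^2=1-\frac{4a\operatorname{Re}z}{|a+z|^2}\le1-\frac{|z|}{(1+|z|)^2}.$$
Consequently
$$|b(z)|\le\exp\bigl(-\tfrac L8\min(|z|,|z|^{-1})\bigr)\qquad\text{for }|\arg z|\le\pi/4.\tag{3.7}$$
By the definitions,
$$\langle JG,G\rangle=\frac2\pi\operatorname{Re}\left(\frac{e^{-i\pi\kappa}}{i}\int_0^{i\infty}\frac{b(z)}{1-z^2}\,dz\right).$$
Turn the path to the ray $\arg z=\pi/4$, on which $|1-z^2|\ge\max(1,|z|^2)$. By (3.7) the integral has modulus at most $2\int_0^1e^{-Lt/8}dt\le16/L$. This is the first estimate in (3.6).

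For the second we use the representation
$$G(z)=1+\frac{\sin\pi\kappa}{\pi}\int_0^\infty f_t(z)\,\frac{t^\kappa\,dt}{1+t},\qquad f_t(z):=\frac{z-1}{z+t}.\tag{3.8}$$
For $-1<\kappa<0$ this follows from the integral at the beginning of (a), and it extends to $|\kappa|<1$ by analyticity in $\kappa$. Since $|iy-1|^2=1+y^2$, we have $\|f_t\|=t^{-\kappa-1/2}\|1\|$.

The polynomial $h(z)-b(t)h(-z)$ vanishes at $z=-t$, so $f_t(z)\bigl(1-b(t)b(z)\bigr)$ belongs to $W$. Thus $\operatorname{dist}(f_t,W)\le|b(t)|\,\|f_t\|$. Also $1\in W$. Minkowski's inequality in (3.8), followed by (3.7), now gives
$$\operatorname{dist}(G,W)\le\frac{\|1\|}{\pi}\int_0^\infty\frac{|b(t)|\,dt}{\sqrt t\,(1+t)}\le\frac{2\|1\|}{\pi}\int_0^1\frac{e^{-Lt/8}}{\sqrt t}\,dt=O(L^{-1/2}).\qquad\square$$

By Lemma 1, the error of $x^kr(x)$ as an approximant to $x^\alpha$ is essentially a constant multiple of $u^{2\alpha}b(u)$. We therefore look for nodes that make this function nearly equioscillate on $[0,1]$. With $u=1/\cosh s$ and $a_j=1/\cosh\sigma_j$ we have
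$$b(u)=\prod_{j=1}^{2n}\tanh\frac{s-\sigma_j}2\,\tanh\frac{s+\sigma_j}2.\tag{3.9}$$
So $-\log|b|$ is the potential of unit masses at the points $\pm\sigma_j$ for the kernel
$$K(v):=\log|\coth(v/2)|.$$
This kernel is even and positive, is $O(e^{-|v|})$ at infinity, and satisfies
$$K'(v)=-\frac1{\sinh v},\qquad\int_{-\infty}^\infty K(v)\,dv=\int_{-\infty}^\infty\frac{v\,dv}{\sinh v}=\frac{\pi^2}2.\tag{3.10}$$
The next identity shows which density of nodes balances the weight $u^{2\alpha}$. Convolution on $\mathbb R$ is denoted by $*$.

**Lemma 2.** *For $\psi(\sigma):=\sigma\tanh\sigma$ and all real $s$,*
$$(K*\psi)(s)=\frac{\pi^2}2\log(2\cosh s).\tag{3.11}$$

*Proof.* We have $(K*\psi)'=K*\psi'$. Integrate by parts and use $\tanh\sigma=\tanh s+\sinh(\sigma-s)/(\cosh\sigma\cosh s)$ to get
$$(K*\psi)'(s)=\mathrm{p.v.}\!\int\frac{\sigma\tanh\sigma}{\sinh(\sigma-s)}\,d\sigma=\tanh s\ \,\mathrm{p.v.}\!\int\frac{\sigma\,d\sigma}{\sinh(\sigma-s)}+\frac1{\cosh s}\int\frac{\sigma\,d\sigma}{\cosh\sigma}.$$
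By (3.10) and oddness, the last two integrals equal $\pi^2/2$ and $0$. Hence the two sides of (3.11) have the same derivative. Both are $\frac{\pi^2}2s+o(1)$ as $s\to+\infty$, because $\int K(v)\bigl(\psi(s+v)-s-v\bigr)dv\to0$ by dominated convergence. $\square$

We can now define the nodes. Let $A$ be a large real parameter and $L:=\lceil A^{1/3}\rceil$. Put
$$\rho_0(\sigma):=\frac{4\alpha}{\pi^2}(A-\sigma\tanh\sigma),\qquad\rho(\sigma):=\begin{cases}\max(\rho_0(\sigma),L),&|\sigma|\le B,\\0,&|\sigma|>B,\end{cases}\qquad\Theta(s):=\int_0^s\rho.\tag{3.12}$$
Here $B\in[A+L,A+L+1]$ is chosen so that $\Theta(B)$ is an even integer $2n$, which is possible since $L\ge2$. The nodes are given by
$$\Theta(\sigma_j)=j-\tfrac12,\qquad a_j:=1/\cosh\sigma_j,\qquad j=1,\dots,2n.\tag{3.13}$$
Every closed interval of length $1$ in $[0,B]$ contains at least $L$ of the $\sigma_j$. Raising $\rho_0$ to $L$ near the ends of its range costs only $O(L^2)=o(\sqrt n)$ nodes, and it spares us any fine analysis near $x=0$.

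**Lemma 3.** *For the nodes (3.13), uniformly for $0\le s\le B-1$ and $u=1/\cosh s$,*
$$b(u)=2\cos(\pi\Theta(s))\,\exp\bigl(-(K*\rho)(s)+O(1/L)\bigr).\tag{3.14}$$

*Proof.* Both $b(u)$ and $\cos\pi\Theta(s)$ are positive at $s=0$, and both vanish and change sign exactly at the $\sigma_j$. So it suffices to compare moduli when $s$ is not a node.

Let $S(v):=v-\lfloor v+\frac12\rfloor$ be the sawtooth function. It has the bounded continuous primitive $T:=S^2/2$. The function $S\circ\Theta$ vanishes outside $(-B,B)$, and its distributional derivative is $\rho-\sum_j(\delta_{\sigma_j}+\delta_{-\sigma_j})$. By (3.9), (3.10), and integration by parts,
$$D:=\log|b(u)|+(K*\rho)(s)=\int K(\sigma-s)\,dS(\Theta(\sigma))=\mathrm{p.v.}\!\int_{-B}^B\frac{S(\Theta(\sigma))}{\sinh(\sigma-s)}\,d\sigma.$$
We modify the last integral three times, each time with an error $O(1/L)$.

First, replace $1/\sinh(\sigma-s)$ by the function that equals $1/(\sigma-s)$ for $|\sigma-s|\le1$ and $0$ elsewhere. The difference $\varphi$ of the two kernels is a translate of a fixed function of bounded variation. On $[-B,B]$ the function $1/\rho$ is even and at most $1/L$, and it is monotone on $[0,B]$. Hence the supremum norm and the total variation of $\varphi/\rho$ on $[-B,B]$ are $O(1/L)$. Integration by parts gives
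$$\int_{-B}^B\varphi\cdot(S\circ\Theta)\,d\sigma=\int_{-B}^B\frac\varphi\rho\,d(T\circ\Theta)=O(1/L).$$

Second, $\rho$ has Lipschitz constant $O(1)$ on $[-B,B]$. So the quotient $(\Theta(\sigma)-\Theta(s))/(\sigma-s)$, which is at least $L$, equals $\rho(\sigma)+O(|\sigma-s|)$. Therefore
$$\frac1{\sigma-s}=\frac{\rho(\sigma)}{\Theta(\sigma)-\Theta(s)}+O(1/L)\qquad\text{for }0<|\sigma-s|\le1.$$
With $v=\Theta(\sigma)$ and $\theta=\Theta(s)$ we obtain
$$D=\mathrm{p.v.}\!\int_{\Theta(s-1)}^{\Theta(s+1)}\frac{S(v)}{v-\theta}\,dv+O(1/L).$$

Third, extend this integral to $\mathbb R$. Both endpoints are at distance at least $L$ from $\theta$, so integration by parts with $T$ shows that the added tails are $O(1/L)$.

The lemma now follows from the classical formula
$$\mathrm{p.v.}\!\int_{-\infty}^\infty\frac{S(v)}{v-\theta}\,dv=\log|2\cos\pi\theta|.\tag{3.15}$$
To verify it, note that $F(v):=\log(1+e^{2\pi iv})$ is analytic and periodic in the upper half-plane, decays exponentially as $\operatorname{Im}v\to\infty$, and has boundary values $\log|2\cos\pi v|+i\pi S(v)$. Formula (3.15) is the imaginary part of Cauchy's formula $\mathrm{p.v.}\int F(v)(v-\theta)^{-1}dv=i\pi F(\theta)$. $\square$

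Together, the three lemmas give an approximant whose error nearly equioscillates.

**Theorem 2.** *Let $A$ be large, $L=\lceil A^{1/3}\rceil$, and $\lambda:=4^{1+\alpha}|\sin\pi\alpha|\,e^{-2\alpha A}$. There are an integer*
$$n=\alpha A^2/\pi^2+O(L^2)\tag{3.16}$$
*and a function $R\in\mathcal R_{n+k-1,n}$ with the following properties.*

(i) *$|x^\alpha-R(x)|\le\lambda(1+O(1/L))$ on $[0,1]$.*

(ii) *There are $2n-O(L^2)$ points of $[0,1]$ at which $x^\alpha-R(x)$ alternates in sign and has modulus $\lambda(1+O(1/L))$.*

*Proof.* Take the nodes (3.13) and the function $r$ of Lemma 1, and set $R(x):=x^kr(x)$. Let $0\le s\le B-1$, $u=1/\cosh s$, and $x=u^2$. At least $L$ of the $\sigma_j$ lie in $[s,s+1]$, and the corresponding $a_j$ lie in $[u/e,u]$. So (3.3) applies. By (3.10) and Lemma 2,
$$u^{2\alpha}\exp\bigl(-(K*\rho_0)(s)\bigr)=4^\alpha e^{-2\alpha A}.$$
Combining this with (3.3) and (3.14), we find
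$$x^\alpha-R(x)=\lambda\cos(\pi\Theta(s))\,e^{-\eta(s)}\bigl(1+O(1/L)\bigr),\qquad\eta:=K*(\rho-\rho_0).\tag{3.17}$$

Put $A_1:=A-\pi^2L/(4\alpha)$ and $s_1:=A_1-L$. From $|\sigma|-1\le\sigma\tanh\sigma\le|\sigma|$ and (3.12) we get
$$0\le\rho(\sigma)-\rho_0(\sigma)\le\frac{4\alpha}{\pi^2}\max(|\sigma|-A_1,0)\qquad\text{for all }\sigma\in\mathbb R.$$
Since $K$ is positive and is $O(e^{-|v|})$ at infinity, it follows that
$$\eta\ge0\ \text{ on }\mathbb R,\qquad\eta=O(e^{-L})\ \text{ on }[0,s_1].\tag{3.18}$$

To prove (i), choose a node $\sigma_j\in[B-2,B-1]$ and put $x_*:=a_j^2$. On $[x_*,1]$ the bound follows from (3.17) and $\eta\ge0$. On $[0,x_*]$ both $x^\alpha$ and $R(x)=\sum_ic_ix^k/(x+t_i)$ increase from $0$ to their common value $x_*^\alpha$. There they differ by at most
$$x_*^\alpha\le4^\alpha e^{-2\alpha(A+L-2)},$$
which is less than $\lambda$ for large $A$.

Next, $\rho=\rho_0$ on $[0,s_1]$, and $\sigma-\sigma\tanh\sigma$ is integrable on $(0,\infty)$. Hence
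$$\Theta(s_1)=\frac{2\alpha}{\pi^2}\bigl(A^2-(A-s_1)^2\bigr)+O(1)=\frac{2\alpha A^2}{\pi^2}+O(L^2).$$
The interval $[s_1,B]$ has length $O(L)$, and $\rho=O(L)$ on it. So $2n=\Theta(s_1)+O(L^2)$, which proves (3.16). By (3.17) and (3.18), the points $s\in[0,s_1]$ at which $\Theta(s)$ is an integer give (ii). $\square$

It remains to deduce Theorem 1. Property (i) gives $E_{NN}\le\lambda(1+O(1/L))$ for $N\ge n+k-1$.

For the lower bound we use de la Vallée Poussin's argument. Let $\ell=2n-O(L^2)$ be the number of points in (ii), and let $\lambda'$ be the least modulus of $x^\alpha-R(x)$ at these points. Suppose that $\tilde r\in\mathcal R_{NN}$ has uniform error less than $\lambda'$. Then $\tilde r-R$ is continuous on $[0,1]$ and takes nonzero values of alternating sign at the $\ell$ points, so it has at least $\ell-1$ zeros. Its numerator is a nonzero polynomial of degree at most $N+n+k-1$. Thus $N\ge\ell-n-k$, and so $E_{NN}\ge\lambda'$ whenever $N<\ell-n-k$.

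In view of (3.16), there is therefore a constant $C=C(\alpha)$ such that for all large $A$
$$\begin{aligned}E_{NN}&\le4^{1+\alpha}|\sin\pi\alpha|\,e^{-2\alpha A}(1+CA^{-1/3})&&\text{if }N\ge\alpha A^2/\pi^2+CA^{2/3},\\E_{NN}&\ge4^{1+\alpha}|\sin\pi\alpha|\,e^{-2\alpha A}(1-CA^{-1/3})&&\text{if }N\le\alpha A^2/\pi^2-CA^{2/3}.\end{aligned}\tag{3.19}$$
Given a large $N$, choose $A$ in each line so that the condition on $N$ holds with equality. In both cases $A=\pi\sqrt{N/\alpha}+O(N^{-1/6})$. Hence $2\alpha A=2\pi\sqrt{\alpha N}+O(N^{-1/6})$ and $A^{-1/3}=O(N^{-1/6})$, and (3.19) becomes (2.1). This proves Theorem 1. $\square$
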